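\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}_n}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\tq}{\tilde q}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Bases of the multi-wheel ideals]
{Bases of the Multi-Wheel Ideals in the Polynomial Representation
of the Double Affine Hecke Algebra of type $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At $t^{k+1}q^{r-1}=1$, the polynomial representation of the double affine
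Hecke algebra of type $GL_n$ contains Kasatani's series of multi-wheel ideals.
We construct a basis of every member of the series from nonsymmetric Macdonald
polynomials, for all $n$, $k$ and $r$. The leading monomials are described by an
algorithm which erases wheels. The construction also proves that there are no
other subrepresentations, with no coprimality assumption. We obtain corresponding
bases for symmetric polynomials and in the Jack limit.
\end{abstract}

\maketitle

\section{Introduction}

The double affine Hecke algebra $\HH$ of type $GL_n$ depends on parameters
$t,q$ and acts on $V=\K[x_1^{\pm1},\dots,x_n^{\pm1}]$. For generic parameters $V$
is irreducible, and the nonsymmetric Macdonald polynomials $E_\lambda$
$(\lambda\in\Z^n)$ diagonalize the commuting operators $Y_1,\dots,Y_n$.
At special parameters eigenvalues collide and many $E_\lambda$ acquire poles.

Fix $1\le k\le n-1$ and $r\ge2$, and put
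\[
e=k+1,\qquad p=r-1,\qquad N=\lfloor n/e\rfloor .
\]
Throughout, $\K$ is a field of characteristic zero, and
$t^{1/2},q\in\K^\times$ satisfy
\begin{equation}\label{eq:param}
t^aq^b=1\quad\Longleftrightarrow\quad (a,b)\in\Z(e,p).
\end{equation}
The specialization used by Kasatani \cite{K} has this property.
We do not assume that $e$ and $p$ are coprime.

Following the introduction of \cite{K}, let $Z_m$ be the set of
$z\in(\K^\times)^n$ for which there are $m$ disjoint tuples
$(i_1,\dots,i_{k+1})$ of distinct indices, each satisfying
\begin{equation}\label{eq:wheel}
z_{i_{a+1}}=z_{i_a}tq^{s_a}\ (1\le a\le k),\quad s_a\in\Z_{\ge0},\quad
\sum_a s_a\le r-2,\quad i_a<i_{a+1}\text{ if }s_a=0 .
\end{equation}
The \emph{multi-wheel ideal} $I_m\subset V$ consists of the functions vanishing
on $Z_m$. Thus $0=I_0\subset I_1\subset\dots\subset I_{N+1}=V$.

Kasatani showed that the $I_m$ are subrepresentations. His main theorem says
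that $I_1$ is irreducible, with a basis $\{E_\lambda;\lambda\in B^{(k,r)}\}$ for an
explicit set $B^{(k,r)}$. He conjectured that all $I_{m+1}/I_m$ are irreducible.
Enomoto \cite{E} proved this for coprime $e,p$ with $e\ne2$, by a reduction to
the rational Cherednik algebra. Etingof and Stoica \cite{ES} settled the rational
problem completely, which removes the condition $e\neq 2$.

Much less is known about bases of $I_m$ for $2\le m\le N$. A basis for
$k=1$, $m=2$ is announced without proof in \cite{K}. In the rational case,
Berkesch Zamaere, Griffeth and Sam \cite{BGS} exhibit a family of Jack polynomials
in each ideal, but no basis. For symmetric polynomials, bases were found by
Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} for $m=1$, and by Kasatani, Miwa,
Sergeev and Veselov \cite{KMSV} for $(k,r,m)=(1,2,2)$. The latter paper shows that
linear combinations of Macdonald polynomials are needed in place of single ones.

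In this paper we treat all cases. For $\lambda\in\Z^n$, let
$w(\lambda)=(w_1<\dots<w_n)$ be the increasing rearrangement of the numbers
$\frac{i-1}{n}-\lambda_i$. We write $\lambda>'\mu$ if $w(\lambda)$ is
lexicographically smaller than $w(\mu)$. This is the total order of
\cite[\S5]{K}. Apply the following step to $w(\lambda)$ as long as possible:
\begin{quote}
take the largest $a$ with $w_{a+k}-w_a<p$, erase $w_a,\dots,w_{a+k}$,
and subtract $p$ from all later terms.
\end{quote}
The number of steps is the \emph{depth} $d(\lambda)$. The set $B^{(k,r)}$ is
exactly $\{\lambda;d(\lambda)=0\}$. Our main result is the following.

\begin{thm}\label{thm:main}
$(i)$ For each $\lambda\in\Z^n$ there is a generalized $Y$-eigenvector
\[
F_\lambda=x^\lambda+\sum_{\mu<'\lambda}c_{\lambda\mu}x^\mu\in V
\]
such that $\{F_\lambda;\ d(\lambda)<m\}$ is a basis of $I_m$ for every $m$.
It is the specialization of a combination $E_\lambda+\sum a_{\lambda\mu}E_\mu$,
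over those $\mu<'\lambda$ which have the same $Y$-eigenvalues as $\lambda$ at
\eqref{eq:param}. If $d(\lambda)=0$, then $F_\lambda=E_\lambda$.

$(ii)$ A second basis of $I_m$ is $\{G_\lambda;\ d(\lambda)<m\}$, where
$G_\lambda$ is an explicit product of intertwiners and operators $T_i$ applied to
one nonsymmetric Macdonald polynomial, which depends only on $d(\lambda)$.

$(iii)$ The ideals $I_0,\dots,I_{N+1}$ are the only subrepresentations of $V$,
and they form its Jantzen filtration. In particular, every $I_{m+1}/I_m$
$(0\le m\le N)$ is irreducible.
\end{thm}

The case $m=1$ is the main theorem of \cite{K}. The irreducibility in (iii) is
known from \cite{E,ES}, at least for coprime $e,p$. Our proof is independent of
those papers. We also compute the $Y$-characters of all $I_{m+1}/I_m$ and decide
which of them are $Y$-semisimple (Corollary \ref{cor:char}).

For a dominant $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, let $d^{s}(\lambda)$ be
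the number of times the following step can be repeated: take the largest $a$ with
$\lambda_a-\lambda_{a+k}\le p$, erase $\lambda_a,\dots,\lambda_{a+k}$, and add $p$
to all later terms.

\begin{thm}\label{thm:sym}
A dominant $\lambda$ is the lexicographically leading exponent of a symmetric
element of $I_m$ if and only if $d^s(\lambda)<m$. Hence $I_m^{\mathfrak S_n}$ has
a triangular basis indexed by these $\lambda$.
\end{thm}

Both theorems have Jack limits. For $r=2$ these describe the ideal of the locus
where $m$ disjoint groups of $k+1$ coordinates coincide. This extends the index
set found in \cite{KMSV} for two double roots to any number of roots of a common
multiplicity.

To prove Theorem \ref{thm:main}, we deform $q$ and regard $\lambda$ as a path
through $n$ points of a cylinder. Moving the points gives an operator which
carries $E_\lambda$ to a polynomial with $d(\lambda)$ isolated wheels and kills
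every lower $E_\mu$. The adjoint operator produces $G_\lambda$. A sum formula shows
that the $G_\lambda$ form a basis, and the $F_\lambda$ form the dual basis.

Several tools come from earlier work. Replacing a singular intertwiner by $T_i$ is
Cherednik's idea \cite{C2}. The cylinder is a variant of the periodic diagrams of
\cite{SV}, and the use of real positions is borrowed from Webster's weighted KLR
algebras \cite{W}. For standard modules of rational Cherednik algebras which are
diagonalizable, the Jantzen filtration was computed in \cite{GN}.

The paper is organized as follows. Section 2 collects facts on $E_\lambda$ and
defines the bilinear form. Section 3 treats wheels and paths and proves the sum
formula. Section 4 constructs the two bases. Section 5 proves irreducibility and
completes the proof of Theorem \ref{thm:main}. Section 6 concerns symmetric
polynomials and the Jack limit.

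\section{Nonsymmetric Macdonald polynomials and a bilinear form}

\subsection{The representation and its deformation}
We use the conventions of \cite[\S2]{K}. The algebra $\HH$ acts by $X_i=x_i$ and
\begin{gather*}
T_i=t^{1/2}s_i+\frac{t^{1/2}-t^{-1/2}}{x_i/x_{i+1}-1}(s_i-1),\qquad
\omega f=f(qx_n,x_1,\dots,x_{n-1}),\\
Y_i=T_i\cdots T_{n-1}\,\omega\, T_1^{-1}\cdots T_{i-1}^{-1}.
\end{gather*}
Put $A=\omega X_1$. Then $\HH$ is generated by the $T_i$, the $Y_i^{\pm1}$ and
$A^{\pm1}$.

Let $\OO=\K[[\eps]]$, with valuation $\ord$, and let $\tq=q(1+\eps)$. The same
formulas with $\tq$ in place of $q$ define operators on
$V_\OO=\OO[x_1^{\pm1},\dots,x_n^{\pm1}]$ and on $U=V_\OO[\eps^{-1}]$. We have
$V=V_\OO/\eps V_\OO$. The symbol $\doteq$ means equality up to a unit of $\OO$.
Since $\K$ has characteristic zero,
\begin{equation}\label{eq:ord}
\ord(t^a\tq^b-1)=
\begin{cases}1&\text{if }(a,b)\in\Z(e,p)\setminus\{0\},\\
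0&\text{if }(a,b)\notin\Z(e,p).\end{cases}
\end{equation}

\subsection{Intertwiners}
The $E_\lambda$ form a basis of $U$. The coefficient of $x^\lambda$ in $E_\lambda$
is $1$, and every $x^\mu$ in $E_\lambda$ satisfies $\mu^+\le\lambda^+$ in dominance
order, where $\lambda^+$ is the dominant rearrangement. If
$\frac{i-1}{n}-\lambda_i$ is the $a$-th term of $w(\lambda)$, then
\begin{equation}\label{eq:eig}
Y_iE_\lambda=t^{(n+1)/2-a}\,\tq^{\lambda_i}E_\lambda .
\end{equation}
Put $\omega\lambda=(\lambda_2,\dots,\lambda_n,\lambda_1+1)$ and
\[
B_i=T_i+\frac{t^{1/2}-t^{-1/2}}{Y_{i+1}Y_i^{-1}-1},\qquad
\gamma(u)=\frac{(u-t)(u-t^{-1})}{(u-1)^2}=\gamma(u^{-1}).
\]
Let $u$ be the eigenvalue of $Y_{i+1}Y_i^{-1}$ on $E_\lambda$. The following
formulas are standard (\cite{C1}, \cite[\S2.6]{K}):
\begin{equation}\label{eq:int}
AE_\lambda=\tq^{\lambda_1+1}E_{\omega\lambda},\qquad
B_iE_\lambda=\begin{cases}
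t^{1/2}E_{s_i\lambda}&(\lambda_i<\lambda_{i+1}),\\
0&(\lambda_i=\lambda_{i+1}),\\
t^{-1/2}\gamma(u)E_{s_i\lambda}&(\lambda_i>\lambda_{i+1}).
\end{cases}
\end{equation}

\begin{lem}\label{lem:tri}
Every monomial $x^\mu$ in $E_\lambda$ satisfies $\mu\le'\lambda$.
\end{lem}
\begin{proof}
Every $\lambda$ is reached from $0$ by steps $\omega^{\pm1}$ and steps
$\lambda\mapsto s_i\lambda$ with $\lambda_i<\lambda_{i+1}$. The first kind preserves
the assertion, because $w(\omega\mu)=w(\mu)-\frac1n$ termwise. In the second kind
$\lambda<'s_i\lambda$. The monomials of $T_ix^\mu$ are $x^\mu$, $x^{s_i\mu}$, and
monomials whose exponents lie strictly between $\mu$ and $s_i\mu$. These last
exponents are $<'\mu$. So it suffices to show that $\mu<'\lambda$ and
$\mu_i\ne\mu_{i+1}$ imply $s_i\mu<'s_i\lambda$.

Here $s_i$ acts termwise on $w(\mu)$ and $w(\lambda)$ by exchanging the fractional
parts $\frac{i-1}n$ and $\frac in$. Let $h$ be the first location where the two
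sequences differ. The inequality $w(\mu)_h>w(\lambda)_h$ is preserved unless these
terms have fractional parts $\frac in$ and $\frac{i-1}n$ respectively. In that case
$\frac in$ occurs in $w(\lambda)$ before location $h$, because
$\lambda_i<\lambda_{i+1}$. It then occurs twice in $w(\mu)$, which is impossible.
\end{proof}

\subsection{The bilinear form}
Let $w=w(\lambda)$. Consider $a<b$ and $h\ge1$ with $w_b-w_a<hp$. We call $(a,b)$ a
\begin{equation}\label{eq:three}
\begin{array}{ll}
\textit{back arrow}&\text{if } b-a=he-1,\\
\textit{inversion}&\text{if } b-a=he,\\
\textit{gap}&\text{if } b-a=he+1,
\end{array}
\end{equation}
and we set
\[
\delta(\lambda)=\#\{\text{back arrows}\}+\#\{\text{gaps}\}-2\,\#\{\text{inversions}\}.
\]

\begin{lem}\label{lem:form}
There is a symmetric bilinear form on $U$ for which the $E_\lambda$ are orthogonal,
$\ord\langle E_\lambda,E_\lambda\rangle=-\delta(\lambda)$, and the adjoints of the
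generators are $T_i^*=T_i$, $Y_i^*=Y_i$, $A^*=A^{-1}$.
\end{lem}
\begin{proof}
Declare the $E_\lambda$ orthogonal, with $\langle E_\lambda,E_\lambda\rangle$ equal to
\[
n_\lambda=\eps^{-c}\,\tq^{-\sum_i\lambda_i(\lambda_i+1)}
\prod_{a<b}\ \prod_{j\in\Z,\ 0<j<w_b-w_a}t^{-1}\gamma(t^{b-a}\tq^j).
\]
Then $n_{\omega\lambda}=\tq^{-2(\lambda_1+1)}n_\lambda$, and
$n_{s_i\lambda}=t^{-1}\gamma(u)n_\lambda$ if $\lambda_i<\lambda_{i+1}$. By
\eqref{eq:int} this gives the adjoints. By \eqref{eq:ord}, the factors of nonzero
order are those with $j=hp$ and $b-a=he\pm1$ (order $1$) or $b-a=he$ (order $-2$).
Such a factor is absent exactly in the cases \eqref{eq:three}. So
$\ord n_\lambda=-\delta(\lambda)$ for a suitable integer $c$ independent of $\lambda$.
\end{proof}

\subsection{Weight spaces}
The \emph{weight} of $\lambda$ is the tuple of eigenvalues \eqref{eq:eig} at
$\eps=0$. Let $U_\chi$ be the span of the $E_\lambda$ of weight $\chi$. It has
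finite dimension, since $q$ is not a root of unity. Let $\pr_\chi$ be the
orthogonal projection onto $U_\chi$, and put $\Lambda_\chi=U_\chi\cap V_\OO$. Let
$\Alg$ be the $\OO$-algebra generated by the $T_i$, $Y_i^{\pm1}$, $A^{\pm1}$ and all
$\pr_\chi$. It is closed under taking adjoints.

\begin{lem}\label{lem:lattice}
$(i)$ The algebra $\Alg$ preserves $V_\OO$, and its action on $V$ preserves every
subrepresentation.

$(ii)$ The elements $\pr_\chi x^\lambda$, for $\lambda$ of weight $\chi$, form an
$\OO$-basis of $\Lambda_\chi$ which is unitriangular with respect to the
$E_\lambda$. The space $\Lambda_\chi/\eps\Lambda_\chi$ is the generalized
$\chi$-eigenspace of $V$.

$(iii)$ If $g\in\OO[Y^{\pm1}]$ has unit eigenvalues on $U_\chi$, then
$g^{-1}\pr_\chi\in\Alg$.
\end{lem}
\begin{proof}
The annihilators in $\OO[Y^{\pm1}]$ of two $E_\lambda$ of different weights are
comaximal. So on the span of finitely many $E_\lambda$, the map $\pr_\chi$ agrees
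with an element of $\OO[Y^{\pm1}]$. This gives (i). By Lemma \ref{lem:tri},
$\pr_\chi x^\lambda$ is $E_\lambda$ plus lower terms, and the leading exponent of
any nonzero element of $U_\chi$ has weight $\chi$. This gives (ii). Part (iii)
follows from the Cayley--Hamilton theorem.
\end{proof}

\section{Multi-wheel condition and paths on a cylinder}

\subsection{The ideals}
The next statement is \cite[Theorem 6.3]{K}. We include a proof valid under
\eqref{eq:param}.

\begin{prop}\label{prop:sub}
The ideals $I_0,\dots,I_{N+1}$ are distinct subrepresentations of $V$.
\end{prop}
\begin{proof}
For $m\le N$ the set $Z_m$ is a nonempty finite union of translates of subtori of
dimension $n-mk$, and $Z_{N+1}$ is empty. So the ideals are distinct.

Extend $z$ to all integer indices by $z_{i+n}=q^{-1}z_i$. Putting
$j_a=i_a+n(s_1+\dots+s_{a-1})$, we see that tuples \eqref{eq:wheel} correspond, up to
rotation, to increasing sequences $(j_a)_{a\in\Z}$ with $j_{a+e}=j_a+pn$ and
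$z_{j_{a+1}}=tz_{j_a}$. Hence $Z_m$ is invariant under shifting the indices, and
$\omega^{\pm1}I_m\subset I_m$.

By \eqref{eq:param}, the points with $z_i\ne z_{i+1}$ are dense in $Z_m$. At such a
point, $(T_if)(z)$ is a linear combination of $f(z)$ and $(tz_i-z_{i+1})f(s_iz)$.
If $z_{i+1}\ne tz_i$, then exchanging the residues $i$ and $i+1$ keeps all the
sequences $(j_a)$ increasing, so $s_iz\in Z_m$. Thus $T_iI_m\subset I_m$.
\end{proof}

\subsection{Paths}
Consider the cylinder $(\Z\times\mathbb R)/\Z(e,p)$. The \emph{class} of a point
$[a,y]$ is $a\bmod e$. For $y<y'$ we define an order and an arrow by
\[
[a,y]<[a,y'],\qquad [a,y]\to[a+1,y'].
\]
We shall constantly use the fact that an arrow persists when its source is lowered
or its target is raised. All finite sets of points are assumed \emph{regular}: no
two of their real coordinates differ by an integer.

\begin{defn}
A \emph{path} is a sequence $\pi_1\to\dots\to\pi_l$ $(l\ge0)$ of distinct points
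with $\pi_a$ of class $a$. It is a path \emph{through} the set of its points.
A \emph{cycle} is a cyclically ordered set of distinct points, each with an arrow
to the next. A \emph{wheel} is a cycle of length $e$. A path is \emph{admissible}
if no $e$ consecutive points form a wheel.
\end{defn}

A path is the same as an increasing sequence $(y_a)$, via $\pi_a=[a,y_a]$. Apply
\eqref{eq:three} to this sequence. The three cases mean, respectively,
\[
\pi_b\to\pi_a,\qquad \pi_b<\pi_a,\qquad \pi_a\not\to\pi_b .
\]
If $\pi$ is admissible, then $y_b-y_a>hp$ whenever $b-a\ge hk$, so none of the three
occurs.

A path $\pi$ of length $n$ has an \emph{index} $\lambda\in\Z^n$: if $y_a$ has the
$i$-th smallest fractional part, then $\lambda_i=-\lfloor y_a\rfloor$. The sequence
$w(\lambda)$ has index $\lambda$. The integer parts of the differences $y_b-y_a$
depend only on the index. We write $E_\pi$ for $E_\lambda$, and often identify $\pi$
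with $\lambda$.

\begin{lem}\label{lem:paths}
Let $\pi$ be a path through a set $S$ of $n$ points. The index gives a bijection from
the paths through $S$ to the elements of $\Z^n$ having the weight of $\pi$. For two
such paths, $\nu<'\pi$ if and only if $\nu_a>\pi_a$ at the first location where they
differ.
\end{lem}
\begin{proof}
If $[a,y]$ has the $i$-th smallest fractional part, the $i$-th component of the
weight is $t^{(n+1)/2-a}q^{-\lfloor y\rfloor}$. By \eqref{eq:param}, this number
depends only on the point, and together with the fractional part it determines the
point. Every element of $\Z^n$ is the index of exactly one path with the same set of
fractional parts as $S$. Both assertions follow.
\end{proof}

\subsection{Erasing wheels}
For a wheel $W$, let $W_j$ be its point of class $j$. If a point $s$ of class $j$
outside $W$ has no arrow to $W$, then $s>W_j$.

\begin{lem}\label{lem:last}
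Write a non-admissible path as $PWQ$, where $W$ is its last wheel of consecutive
points. Then $Q$ has no back arrow and no inversion, there is no arrow from $Q$ to
$W$, and $PQ$ is a path.
\end{lem}
\begin{proof}
Let $W$ start at location $i$. We have $y_b-y_a>hp$ whenever $a>i$ and $b-a\ge hk$.
This excludes everything except an arrow from $Q$ to location $i$. Such an arrow
would start at $b=i+he-1$ with $h\ge2$. But then $b-(i+1)\ge hk$, so $y_b-y_i>hp$,
and there is no such arrow. The first point of $Q$ is therefore greater than $W_i$,
so $PQ$ is a path.
\end{proof}

Passing from $PWQ$ to $PQ$ is the erasing step of the introduction. We define the
depth $d$ of any path by this step.

\begin{lem}\label{lem:insert}
Erasing gives a bijection from the paths of depth $m$ through $S$ to the partitions
$(\alpha;W^1,\dots,W^m)$ of $S$ into an admissible path and a sequence of wheels such
that, for each $j<m$, there is an arrow from $W^j$ to $W^{j+1}$. Here $W^m$ is erased
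first.
\end{lem}
\begin{proof}
Let $\pi$ be a path and $W$ a disjoint wheel. We look for a path $PWQ$ with last
wheel $W$ and $PQ=\pi$. By Lemma \ref{lem:last}, $P$ must end at the last point of
$\pi$ having an arrow to $W$, and must be empty if there is none. With this choice
$PWQ$ is a path, because each point of $Q$ exceeds the point of $W$ in its class.

Its last wheel is $W$ if and only if $Q$ contains no wheel of consecutive points.
This holds if $\pi$ is admissible. Otherwise write $\pi=P'W'Q'$ as in
Lemma \ref{lem:last}. The condition says that some point of $W'Q'$ has an arrow to
$W$. Each point of $Q'$ exceeds the point of $W'$ in its class. So the condition
holds if and only if there is an arrow from $W'$ to $W$. Now use induction on $m$.
\end{proof}

\begin{ex}\label{ex}
Let $n=4$, $k=1$, $r=2$. The following three elements make up one weight.
\[
\begin{array}{c|c|c|c}
\lambda&4w(\lambda)&d&\delta\\ \hline
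(-1,0,1,2)&(-5,-2,1,4)&2&3\\
(0,0,0,2)&(-5,0,1,2)&1&1\\
(-1,1,1,1)&(-3,-2,-1,4)&2&1
\end{array}
\]
The last path does not contain two disjoint wheels of consecutive points. Its second
wheel appears only after the first has been erased. So the depth is not the number of
disjoint neighborhoods in the sense of \cite[\S6]{K}.
\end{ex}

\subsection{A sum formula}
In the example, $d$ and $\delta$ have the same sum. This holds in general.

\begin{prop}\label{prop:sum}
Let $S$ be a set of $n$ points.

$(i)$ The number of paths of depth $m$ through $S$ equals the number of ways to
partition $S$ into an admissible path of length $n-me$ and a set of cycles.

$(ii)$ We have $\sum_\lambda\delta(\lambda)=\sum_\lambda d(\lambda)$, where $\lambda$
runs over the paths through $S$.
\end{prop}
\begin{proof}
Work in $\mathbb Q[z_s;s\in S]/(z_s^2)$ and write $z^B=\prod_{s\in B}z_s$. Put
\[
H=\sum z^{W^1}\cdots z^{W^m},\qquad \bar H=\sum(-1)^mz^{W^1}\cdots z^{W^m},
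\]
summed over sequences of wheels of any length $m\ge0$. In $H$ we require an arrow
from $W^j$ to $W^{j+1}$ for every $j<m$, and in $\bar H$ for no $j<m$. Then
$H\bar H=1$. This is the usual inversion for sequences with restricted neighbors
\cite{CSV}: terms cancel in pairs when a wheel is moved across the junction of the two
sequences.

Call a set $B$ with $m$ points in each class a \emph{staircase} if, for all $j$, the
$j$-th largest point of each class has arrows to exactly the $j$ largest points of the
next class. The coefficient of $z^B$ in $\bar H$ is $(-1)^m$ for a staircase and $0$
otherwise. A staircase has exactly one partition into cycles, and it consists of $m$
wheels. Suppose that $B$ can be partitioned into cycles but is not a staircase. The
sets of targets in $B$ of the points of one class are nonempty and nested, so two
points of some class have the same targets. Exchanging their successors is an
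involution on the partitions into cycles, and it changes the number of cycles by one.
It follows that $\bar H=\exp(-\sum_Cz^C)$, where $C$ runs over cycles. Hence
\[
H=\exp\Big(\sum_Cz^C\Big).
\]
Together with Lemma \ref{lem:insert}, this proves (i).

Apply the derivation $\frac1e\sum_s z_s\partial_{z_s}$ to $H$, and multiply by the
sum of $z^\alpha$ over all admissible paths. By Lemma \ref{lem:insert},
\begin{equation}\label{eq:sumd}
\sum_\lambda d(\lambda)=\sum_{(\pi,C)}|C|/e,
\end{equation}
where $(\pi,C)$ runs over the partitions of $S$ into a path and one cycle.

We now compute the sum of the $\delta(\lambda)$. Consider the decompositions
$\lambda=PBQ$ in which $|B|$ is a positive multiple of $e$. Let $b,b'$ be the first and
last points of $B$, let $x$ be the last point of $P$, and let $y$ be the first point of
$Q$. If $P$ is empty, take $x=-\infty$, a formal point of class $0$ with arrows to all
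points of class $1$. If $Q$ is empty, take $y=+\infty$ similarly, with
$-\infty\to+\infty$. Writing $[\,\cdot\,]$ for truth values, we have
\[
\delta(\lambda)=\sum_{\lambda=PBQ}
\big([b'\to b]-[y<b]\big)-\big([b'<x]-[x\not\to y]\big).
\]
Since $b'\to y$, the two brackets equal $[b'\to b,\ b<y]$ and $[x\to y,\ b'<x]$.
Moreover, if $x\to b$, then
\begin{align*}
b'\to y,\ b'\to b,\ b<y&\iff x\to y,\ b'\to b,\ b<y,\\
b'\to y,\ x\to y,\ b'<x&\iff x\to y,\ b'\to b,\ b'<x.
\end{align*}
The conditions $x\to y$ and $b'\to b$ say that $\pi=PQ$ is a path and that $B$ closes
to a cycle $C$. Therefore
\[
\sum_\lambda\delta(\lambda)=\sum_{(\pi,C)}\ \sum\,[x\to b]\big([b<y]-[b'<x]\big).
\]
The inner sum runs over the cuts $\pi=PQ$ and the points $b\in C$ of class $|P|+1$,
with $b'$ the predecessor of $b$. The factor $[x\to b]$ may be dropped, because
$x\not\to b$ forces both $b<y$ and $b'<x$. Each point of $\pi$ occurs once as $x$ and
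once as $y$, and these two contributions cancel. What remains is the contribution
$|C|/e$ of $y=+\infty$. Comparing with \eqref{eq:sumd}, we get (ii).
\end{proof}

\section{Construction of the bases}

\subsection{Crossing a wall}
We now move a set $S$ of $n$ points continuously, and identify the points at different
times. A \emph{wall} is reached when one coordinate, or the difference of two
coordinates, is an integer. A wall changes at most one relation: it creates or destroys
one arrow, or it reverses the order of two points. A wall which changes no relation is
\emph{neutral}.

\begin{lem}\label{lem:wall}
Suppose $S$ crosses a single wall. There is $\Psi\in\Alg$ which vanishes on the other
weight spaces and acts as follows for every path $\nu$ through $S$. A prime refers to
the position after the crossing.
\begin{enumerate}
\item[(a)] If the wall is neutral, then $\Psi E_\nu\doteq E'_\nu$.
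\item[(b)] Suppose the wall creates or destroys an arrow $s\to s'$. If $\nu$ ceases to
be a path, then $\Psi E_\nu=0$. Otherwise $\Psi E_\nu\doteq\eps E'_\nu$ if the arrow
is created and $s'$ precedes $s$ in $\nu$, or if it is destroyed and $s$ precedes $s'$.
In the remaining cases $\Psi E_\nu\doteq E'_\nu$.
\item[(c)] Suppose the wall reverses the order of $s$ and $s'$. Let $\nu^*$ be obtained
from $\nu$ by exchanging them. Then $\Psi E_\nu=c_1E'_\nu+c_2E'_{\nu^*}$ with
$\ord c_2=-1$. If $s,s'$ form an inversion of $\nu$ before the crossing, then $c_1$ is a
unit.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\chi$ be the weight of the paths through $S$, and $\lambda$ the index of $\nu$. If
a coordinate crosses an integer, then $\lambda$ becomes $\omega^{\pm1}\lambda$, and we
take $\Psi=A^{\pm1}\pr_\chi$.

Otherwise the $i$-th and $(i+1)$-th smallest fractional parts are exchanged. Let the two
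points have locations $a<b$ in $\nu$, and let $y_b-y_a$ cross the integer $j\ge0$. The
eigenvalue of $Y_{i+1}Y_i^{-1}$ on $E_\nu$ is $u=(t^{b-a}\tq^j)^{\pm1}$. If $j=0$, then
$b=a+1$, $\lambda_i=\lambda_{i+1}$, and $\nu$ ceases to be a path. If $j>0$, the index of
$\nu$ becomes $s_i\lambda$. In that case $\lambda_i<\lambda_{i+1}$ exactly when
$y_b-y_a$ is increasing.

The wall reverses an order exactly when $(b-a,j)\in\Z(e,p)$. If it does not, take
$\Psi=B_i\pr_\chi$, which lies in $\Alg$ by Lemma \ref{lem:lattice}(iii). For $j>0$,
\eqref{eq:ord} shows that $\gamma(u)$ has order $1$ if an arrow changes and order $0$ if
not. The difference $y_b-y_a$ is decreasing exactly when a back arrow or a gap is being
created. Now \eqref{eq:int} gives (a) and (b).

If the wall reverses an order, take $\Psi=T_i\pr_\chi$. The two points have the same
arrows near the wall, so $\nu^*$ is a path. Its index after the crossing is $\lambda$. We
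have
\[
T_iE_\lambda=B_iE_\lambda-\frac{t^{1/2}-t^{-1/2}}{u-1}E_\lambda,\qquad \ord(u-1)=1 .
\]
When an inversion is undone, $y_b-y_a$ increases. So (c) follows from \eqref{eq:int}.
\end{proof}

We call $S$ \emph{generic} if $1$ and its coordinates are linearly independent over
$\mathbb Q$. If a subset of a generic $S$ is translated vertically, the walls are met one
at a time. We always stop such a translation at a generic position.

\subsection{Standard paths}
Let $\lambda=\sigma\Omega$ be a path of length $n$, where $\Omega$ is a concatenation of
$g$ wheels. We call $\Omega$ a \emph{tail} if the only arrows from a point of $\Omega$ to
an earlier point are the $g$ arrows closing these wheels. In that case
$d(\lambda)=d(\sigma)+g$.

An inversion $(a,b)$ gives the overlapping back arrows $(a,b-1)$ and $(a+1,b)$, and a gap
$(a,b)$ gives the inversion $(a+1,b)$. So no inversion or gap ends in a tail. Hence
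translating a tail upwards crosses only neutral walls.

We call $\lambda=\sigma\Omega$ \emph{standard} if $\Omega$ is a tail and $\sigma$ is
admissible. Then $d(\lambda)=\delta(\lambda)=g$. Standard paths of every depth
$0\le m\le N$ exist. Those of depth $m$ are the regular points of an open convex subset of
$\mathbb R^n$ on which all relations are constant. So any two generic ones are joined by a
motion which crosses only neutral walls, one at a time. Fix a generic standard path
$\mu_m$ of each depth $m$.

We need one observation on uniqueness. Suppose the points of a path after a prefix $P$
form consecutive blocks, with no arrow from a later block to an earlier one. Suppose also
that each block is a wheel or has no back arrow. Then
\begin{equation}\label{eq:unique}
\text{it is the only path through its set of points which begins with $P$.}
\end{equation}
Indeed, any such path must traverse the blocks in order, and the order within each block
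is forced. In particular $E_{\mu_m}$ spans its weight space, so $E_{\mu_m}\in V_\OO$ by
Lemma \ref{lem:lattice}.

\begin{lem}[Key Lemma]\label{lem:key}
Let $\lambda\in\Z^n$ have depth $m$. There is a product $D_\lambda\in\Alg$ of operators
from Lemma \ref{lem:wall} and projections, vanishing outside the weight space of $\lambda$
and with image spanned by $E_{\mu_m}$, such that
\[
D_\lambda E_\lambda\doteq E_{\mu_m},\qquad D_\lambda E_\nu=0\quad(\nu<'\lambda).
\]
\end{lem}
\begin{proof}
Represent $\lambda$ by a generic path $\sigma\Omega$ with a tail $\Omega$, possibly
empty. We use induction on the length of $\sigma$. If $\sigma$ is admissible, move
$\lambda$ to $\mu_m$ through neutral walls.

Otherwise write $\sigma=PWQ$ as in Lemma \ref{lem:last}. Let $W$ start at location $i$,
and put $\pi=PQ=(\pi_1,\dots,\pi_l)$. We translate $W$ upwards until there is no arrow
from $W$ to $\pi$. Beforehand we raise $\Omega$, through neutral walls, so far that no
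relation involving $\Omega$ changes during this motion. At the end,
$\lambda'=PQW\Omega$ is a path of depth $m$ with tail $W\Omega$. Let $\Psi$ be the product
of the operators of Lemma \ref{lem:wall} along the motion. We shall prove that, modulo the
span of the $E_{\nu'}$ with $\nu'<'\lambda'$,
\begin{equation}\label{eq:goal}
\Psi E_\lambda\doteq E_{\lambda'},\qquad \Psi E_\nu=0\quad(\nu<'\lambda).
\end{equation}
Then $D_\lambda=D_{\lambda'}\Psi$ has the required properties.

\emph{Step 1: a distinguished path.}
Write $\pi_j=[j,y_j]$ and $W_j=[j,v_j]$. The sequence $(v_j)_{j\in\Z}$ is increasing, with
$v_{j+e}=v_j+p$, and all $v_j$ grow during the motion. At each time let $\ell$ consist of
$P$, then the points of $W\cup Q$ arranged increasingly within each class, then $\Omega$.
Recall that $Q$ has no inversion. Hence, for $j\ge i$:
\begin{itemize}
\item $\pi_j$ is at location $j$ in $\ell$ if $y_j<v_j$, and at location $j+e$ otherwise;
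\item $W_j$ is at a location $\le j$ if and only if $j>l$ or $v_j<y_j$.
\end{itemize}
For $i\le j\le l+e$, the coordinate of $\ell_j$ is
\[
\max\big(y_{j-e}+p,\ \min(v_j,y_j)\big),
\]
where in this formula $y_h$ is read as $-\infty$ for $h<i$ and as $+\infty$ for $h>l$.
This expression increases with $j$. If $i>1$, its first value exceeds the coordinate of
$\pi_{i-1}$. So $\ell$ is a path at all times. It starts as $\lambda$ and ends as
$\lambda'$.

\emph{Step 2: negligible paths.}
Put $\Sigma=\{j;\ i\le j\le l,\ \pi_j<W_j\}$. Thus $\ell_j=\pi_j$ for $j\in\Sigma$. Call a
path $\nu$ through the current set \emph{negligible} if one of the following holds:
\begin{enumerate}
\item[(N1)] $\nu$ first differs from $P$ at a location $h<i$, and $\nu_h>\pi_h$;
\item[(N2)] $\nu$ begins with $P$, and $\nu_h\ne\pi_h$ for some $h\in\Sigma$.
\end{enumerate}
By \eqref{eq:unique}, both at the start and at the end $\ell$ is the only path beginning
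with $P$. So at these two times the negligible paths are exactly the paths $<'\ell$.

We claim that each wall operator sends the span of the negligible paths into the
corresponding span after the wall. This is clear if no order changes. Suppose that $W_j$
passes $\pi_j$. These two points are adjacent in their class. For a negligible $\nu$, we
check that $\nu$ and $\nu^*$ are negligible afterwards.
\begin{itemize}
\item Let $\nu$ satisfy (N1) with $h<j$. None of $\pi_1,\dots,\pi_h$ is one of the two
points. So $\nu$ and $\nu^*$ satisfy (N1).
\item Let $\nu$ satisfy (N1) with $h=j$. Then $\nu_h$ exceeds both points, and again $\nu$
and $\nu^*$ satisfy (N1).
\item Let $j<i$, and let $\nu$ agree with $P$ up to and including location $j$. Then $\nu$
keeps its type. The path $\nu^*$ has $W_j$ at location $j$, so it satisfies (N1) after the
crossing.
\item Let $j\ge i$, and let $\nu$ satisfy (N2) at $h$. Neither point is $\pi_h$ or belongs
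to $P$. So $\nu$ and $\nu^*$ satisfy (N2).
\end{itemize}
These cases are exhaustive. This proves the claim, and with it the second part of
\eqref{eq:goal}.

\emph{Step 3: the coefficient of $E_\ell$.}
We work modulo negligible paths. Neutral walls contribute units. There are four other kinds
of wall.
\begin{itemize}
\item $W_j$ passes $\pi_j$ with $j<i$. An inversion of $\ell$ is undone, and $\ell^*$
satisfies (N1). By Lemma \ref{lem:wall}(c), the contribution is a unit.
\item $W_j$ passes $\pi_j$ with $j\ge i$. The new distinguished path is $\ell^*$. The old
one has $W_j$ at location $j$, so it satisfies (N2). The contribution has order $-1$.
\item The arrow $\pi_j\to W_{j+1}$ is created, at $v_{j+1}=y_j$. If $j<i$, its source
precedes its target, and the contribution is a unit. If $j\ge i$, then by Step 1 the point
$\pi_j$ is at location $j+e$ and $W_{j+1}$ is at a location $\le j+1$. The contribution has
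order $1$.
\item The arrow $W_{j-1}\to\pi_j$ is destroyed, at $v_{j-1}=y_j$. Then $\pi_j$ is at
location $j$. We have $j-1<i$ or $v_{j-1}>y_{j-1}$, so $W_{j-1}$ is at a location beyond
$j-1$, and hence after $\pi_j$. The contribution is a unit.
\end{itemize}
For $i\le j\le l$ we have $v_{j+1}<y_j$ at the start, by Lemma \ref{lem:last}, and
$v_{j-1}>y_j$ at the end. So each such $j$ contributes order $1$ once and order $-1$ once.
The total coefficient is a unit, which proves \eqref{eq:goal}.
\end{proof}

\subsection{The two bases}
For $\lambda$ of depth $m$, define
\[
G_\lambda=D_\lambda^*E_{\mu_m}\in V_\OO .
\]
Explicitly, one applies to $E_{\mu_m}$ the factors $A^{\pm1}$, $B_i$, $T_i$ of
$D_\lambda$ in reverse order, with $A$ and $A^{-1}$ interchanged. Since
$\ord\langle E_{\mu_m},E_{\mu_m}\rangle=-m$, the functional
\[
\phi_\lambda(f)=\eps^{m}\langle G_\lambda,f\rangle
=\eps^m\langle E_{\mu_m},D_\lambda f\rangle
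\]
maps $V_\OO$ into $\OO$. It vanishes on $E_\nu$ for $\nu<'\lambda$. After rescaling
$D_\lambda$ by a unit, we have $\phi_\lambda(E_\lambda)=1$.

\begin{prop}\label{prop:bases}
The $G_\lambda$ form an $\OO$-basis of $V_\OO$. There is a second $\OO$-basis of the form
$F_\lambda=E_\lambda+\sum a_{\lambda\nu}E_\nu$, summed over the $\nu<'\lambda$ of the same
weight, such that
\begin{equation}\label{eq:dual}
\langle G_\lambda,F_\nu\rangle=
\begin{cases}\eps^{-d(\lambda)}&(\nu=\lambda),\\0&(\nu\ne\lambda).\end{cases}
\end{equation}
\end{prop}
\begin{proof}
Fix a weight $\chi$, and consider only indices of this weight. The matrix
$(\phi_\lambda(\pr_\chi x^\nu))$ is unitriangular over $\OO$. So the $\phi_\lambda$ form a
basis of the dual of $\Lambda_\chi$, and the dual basis $F_\lambda$ has the stated form.

Next, $G_\lambda\in\Lambda_\chi$ is a combination of the $E_\nu$ with $\nu\ge'\lambda$. The
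coefficient of $E_\lambda$ is $\eps^{-d(\lambda)}/\langle E_\lambda,E_\lambda\rangle$, which
has order $\delta(\lambda)-d(\lambda)$. By Lemma \ref{lem:paths} and
Proposition \ref{prop:sum}(ii), the determinant of the $G_\lambda$ with respect to the
$E_\lambda$ is a unit. By Lemma \ref{lem:lattice}(ii), so is their determinant with respect
to an $\OO$-basis of $\Lambda_\chi$. Hence they form such a basis.
\end{proof}

We use the same letters $F_\lambda$, $G_\lambda$ for the images in $V$.

\section{Irreducibility and proof of Theorem \ref{thm:main}}

The \emph{Jantzen filtration} of $V$ consists of the images $J_m$ of
\[
\tilde J_m=\{f\in V_\OO;\ \eps^{m-1}\langle f,V_\OO\rangle\subset\OO\}.
\]
These are subrepresentations, because $\Alg$ is closed under adjoints. By \eqref{eq:dual},
an element $\sum b_\lambda F_\lambda$ of $V_\OO$ lies in $\tilde J_m$ if and only if
$\ord b_\lambda\ge d(\lambda)-m+1$ for all $\lambda$. The same holds with $G$ in place of
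$F$. Therefore
\begin{equation}\label{eq:J}
\{F_\lambda;\ d(\lambda)<m\}\ \text{ and }\ \{G_\lambda;\ d(\lambda)<m\}
\ \text{ are bases of }J_m .
\end{equation}
In particular $J_0=0$ and $J_{N+1}=V$.

Let $f_m\in V$ be the image of $E_{\mu_m}=F_{\mu_m}$. It lies in $J_{m+1}\setminus J_m$ and
spans a generalized weight space of $V$.

\begin{lem}\label{lem:gen}
For $0\le m\le N$ we have $J_{m+1}=\HH f_m$.
\end{lem}
\begin{proof}
Every $G_\lambda$ of depth $m$ lies in $\HH f_m$. So it suffices to show that
$f_{m-1}\in\HH f_m$ for $m\ge1$. In $\mu_m$, raise the last $m-1$ wheels far away. Then
raise the last point of the first wheel until the arrow closing this wheel disappears. This
is the only relation which changes, and the result is a standard path of depth $m-1$. Move
it to $\mu_{m-1}$ through neutral walls. By Lemma \ref{lem:wall}(a),(b), all the
coefficients are units.
\end{proof}

\begin{prop}\label{prop:uni}
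Each $J_{m+1}/J_m$ $(0\le m\le N)$ is irreducible, and every subrepresentation of $V$ is one
of the $J_m$.
\end{prop}
\begin{proof}
The reduction of $\eps^m\langle\ ,\ \rangle$ on $\tilde J_{m+1}$ descends to
$J_{m+1}/J_m$. It is nondegenerate there by \eqref{eq:dual}. A proper subrepresentation of
$J_{m+1}/J_m$ cannot contain the generator $f_m$, so it has no vector of that weight. It is
therefore orthogonal to $f_m$, hence to $\HH f_m$, hence zero.

Let $M\subset V$ be a nonzero subrepresentation, and take the least $m$ with
$M\subset J_{m+1}$. Then $M$ maps onto $J_{m+1}/J_m$, so $M$ has a nonzero vector in the
weight space of $f_m$. Thus $f_m\in M$, and $M=J_{m+1}$ by Lemma \ref{lem:gen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:uni}, $V$ has exactly $N+2$ subrepresentations. By
Proposition \ref{prop:sub}, the $I_m$ form a chain of $N+2$ of them. Hence $I_m=J_m$, which
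gives (iii). Parts (i) and (ii) follow from \eqref{eq:J}, Proposition \ref{prop:bases} and
Lemma \ref{lem:tri}. If $d(\lambda)=0$, then $\lambda$ is the only element of its weight by
\eqref{eq:unique}, so $F_\lambda=E_\lambda$.
\end{proof}

\begin{cor}\label{cor:char}
Let $0\le m\le N$.

$(i)$ The generalized weight space of $I_{m+1}/I_m$ attached to a set $S$ has dimension equal
to the number of partitions of $S$ into an admissible path of length $n-me$ and a set of
cycles.

$(ii)$ The representation $I_{m+1}/I_m$ is $Y$-semisimple if and only if $m=0$ or $n=k+1$.
\end{cor}
\begin{proof}
Part (i) follows from Theorem \ref{thm:main}(i) and Proposition \ref{prop:sum}(i).

If $m=0$, the basis consists of eigenvectors. If $n=e$, a set supports at most one path, so
all weight spaces are lines. In the remaining cases take a set $S$ made of an admissible path
and $m$ wheels. At least two of these pieces are nonempty, so we can place two points of the
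same class very close together. Then some $Y_i$ and $Y_{i+1}$ have the same eigenvalue $c$ on
the weight space of $S$, which is nonzero by (i). Let $v$ be a common eigenvector in it. The
relation $Y_iT_i-T_iY_{i+1}=(t^{1/2}-t^{-1/2})Y_i$ gives
$(Y_i-c)T_iv=(t^{1/2}-t^{-1/2})cv\ne0$. So $Y_i$ is not diagonalizable.
\end{proof}

Part (i) has the same shape as the product formulas known in the Grothendieck group of the
rational Cherednik algebra; compare \cite{ShV,EGL}.

\section{Symmetric polynomials and the Jack limit}

\subsection{Symmetric polynomials}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Fix a dominant $\lambda$. Its rearrangements are the paths with coordinates
$\theta_a-\lambda_a$, where $\theta_a\in[0,1)$. We use two of them. The first is the
antidominant rearrangement $\lambda^-$, in which $\lambda_a>\lambda_b$ implies
$\theta_a>\theta_b$. For the second, put $g_a=a+e\lambda_a/p$, and order the $\theta_a$ as the
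pairs $(g_a,a)$ are ordered lexicographically. Call the result $\tilde\lambda$.

Suppose $b-a=he-1$ and $\lambda_a-\lambda_b=hp$. Then $g_b=g_a-1$, so $\theta_b<\theta_a$ in
both paths. Hence in both paths, a pair with $b-a=he-1$ is a back arrow if and only if
$\lambda_a-\lambda_b\le hp$. The erasing algorithm tests only back arrows of the original
path. So
\[
d(\lambda^-)=d(\tilde\lambda)=d^s(\lambda).
\]

Assume $d^s(\lambda)<m$, so that $F_{\lambda^-}\in I_m$. We first note that
$\mu<'\lambda^-$ implies $\mu^+<_{\rm lex}\lambda$. Indeed, let $h$ be the first location where
$w(\mu)$ and $w(\lambda^-)$ differ. Either $\mu^+_h<\lambda_h$, or the part $\lambda_h$ stands
further to the right in $\mu$ than in $\lambda^-$. In the second case $\mu$ has room for fewer
parts equal to $\lambda_h$ than $\lambda$ has. Now apply the symmetrizer
$\sum_{v\in\mathfrak S_n}t^{l(v)/2}T_v$ to $F_{\lambda^-}$. It does not raise $\mu^+$ in
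dominance order. The coefficient of $x^\lambda$ in the image of $x^{\lambda^-}$ is a power of
$t$ times the Poincar\'e polynomial of the stabilizer of $\lambda$. This is nonzero, since $t$
is not a root of unity. We obtain a symmetric element of $I_m$ with leading exponent $\lambda$.

Conversely, let $f\in I_m$ be symmetric with leading term $x^\lambda$. Regard $f$ as an element
of $V_\OO$ and write $f=\sum c_\nu E_\nu$. Then $c_\lambda=1$, and only $\nu$ with
$\nu^+\le_{\rm lex}\lambda$ occur. Let $\nu_i<\nu_{i+1}$, and let $u$ be the eigenvalue of
$Y_{i+1}Y_i^{-1}$ on $E_\nu$. From $T_if=t^{1/2}f$ and \eqref{eq:int} we get
$c_\nu=c_{s_i\nu}(1-t^{-1}u)/(1-u)$. Hence
\[
c_{\tilde\lambda}=\prod_{a<b,\ \theta_a>\theta_b}
\frac{1-t^{b-a-1}\tq^{\lambda_a-\lambda_b}}{1-t^{b-a}\tq^{\lambda_a-\lambda_b}} .
\]
All pairs in this product have $g_b<g_a$. A numerator vanishes at $\eps=0$ only if
$g_b=g_a+1$, and a denominator only if $g_b=g_a$. So $c_{\tilde\lambda}$ is a unit.

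Let $\nu>'\tilde\lambda$ have the same weight $\chi$ as $\tilde\lambda$. At the first location
$a$ where the paths differ, $\nu$ has the point which $\tilde\lambda$ has at some location
$b=a+he$, and $(a,b)$ is an inversion of $\tilde\lambda$. Thus
$\nu^+_a=\lambda_b+hp\ge\lambda_a$. Equality would give $g_a=g_b$ and $\theta_a<\theta_b$, and
then $(a,b)$ would not be an inversion. So $\nu^+>_{\rm lex}\lambda$, and $c_\nu=0$.

It follows that the reduction of $\pr_\chi f$ has leading exponent $\tilde\lambda$ for $>'$. It
lies in $I_m$, so $d(\tilde\lambda)<m$ by Theorem \ref{thm:main}(i).
\end{proof}

\begin{rem}\label{rem:poly}
The exponents with all parts $\le0$ form an initial segment for $>'$, and the involution
$x_i\mapsto x_{n+1-i}^{-1}$ preserves $I_m$. So the images of the corresponding $F_\lambda$
form a basis of $I_m\cap\K[x_1,\dots,x_n]$. Its Hilbert series counts the
$\lambda\in\Z_{\ge0}^n$ with $d(-\lambda_n,\dots,-\lambda_1)<m$.

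In the symmetric case one gets the rule for $d^s$ on partitions, with the smallest $a$ in place
of the largest. For $(k,r)=(1,2)$, two steps are then possible exactly when the partition
contains two disjoint pairs of parts differing by at most $1$, or contains the parts
$(j+2,j,j,j)$. These are the non-admissible partitions of \cite[Definition 2.1]{KMSV}.
\end{rem}

\subsection{The Jack limit}
Let $e$ and $p$ be coprime, $\K=\mathbb C$ and $\kappa=-p/e$. The degenerate double affine
Hecke algebra acts on $V$ through the $x_i^{\pm1}$, the $s_i$, and the operators
\[
\xi_i=x_i\nabla_i+\kappa\sum_{j>i}s_{ij}-\kappa\frac{n-1}2,\qquad
\nabla_i=\partial_i+\kappa\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}.
\]

\begin{thm}\label{thm:jack}
The subrepresentations of $V$ form a chain $0=J_0\subsetneq\dots\subsetneq J_{N+1}=V$. Theorem
\ref{thm:main}$(i)$,$(ii)$ and Theorem \ref{thm:sym} hold for $J_m$, with nonsymmetric Jack
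polynomials in place of the $E_\lambda$. If $r=2$, then $J_m$ is the ideal of the set of points
having $m$ disjoint groups of $k+1$ equal coordinates.
\end{thm}
\begin{proof}
Deform $\kappa$ to $\tilde\kappa=\kappa+\eps$. The eigenvalue \eqref{eq:eig} is replaced by
$\tilde\kappa(\frac{n+1}2-a)+\lambda_i$. By \cite{KS}, the formulas \eqref{eq:int} hold with all
powers of $t$ and $\tq$ omitted and with
\[
T_i=s_i,\qquad B_i=s_i+\frac{\tilde\kappa}{\xi_{i+1}-\xi_i},\qquad
\gamma(u)=\frac{(u-\tilde\kappa)(u+\tilde\kappa)}{u^2}.
\]
Here $u$ is the eigenvalue of $\xi_{i+1}-\xi_i$, and $Ax^\lambda=x^{\omega\lambda}$. Because $e$
and $p$ are coprime, \eqref{eq:ord} holds with $a\tilde\kappa+b$ in place of $t^a\tq^b-1$. Apart
from triangularity, these are the only facts about the representation used in the proofs of
Propositions \ref{prop:bases} and \ref{prop:uni}. So those proofs apply. The proof of Theorem
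\ref{thm:sym} also applies, with the ordinary symmetrizer and with
$c_\nu=c_{s_i\nu}(u-\tilde\kappa)/u$.

Let $r=2$. The $N+2$ vanishing ideals in the statement form a strictly increasing chain, so it
suffices to check that they are stable under $\nabla_i$. This is known \cite{ES}, and the check
is short. Let $f$ lie in one of them, and take a general point of a component of its zero set. If
$i$ is in none of the groups, then $\nabla_if=\partial_if=0$ at this point. If $i$ is in the
group $\Gamma$, then at this point
\[
\nabla_if=\partial_if-\frac1e\sum_{j\in\Gamma}(\partial_i-\partial_j)f
=\frac1e\sum_{j\in\Gamma}\partial_jf=0 ,
\]
since the last derivative is tangent to the component.
\end{proof}

For $r=2$, Remark \ref{rem:poly} applies to $J_m$ as well. It gives the Hilbert function of the
ideal of this subspace arrangement, and that of the ideal of the coincident root locus with $m$
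roots of multiplicity $k+1$.

\end{document}
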